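\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\imp}{\mathfrak I}
\newcommand{\pimp}{\mathfrak P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\tl}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-computable impressions]{Non-computable impressions in computable quadratic Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every computable quadratic polynomial with a Cremer fixed point has a computable
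external ray whose impression and principal impression are not computable, even
though the Julia set is. More generally, we determine the computable irrational
rotation numbers for which every computable angle in the rotation Cantor set has a
computable impression.
\end{abstract}
\maketitle

\section{Introduction}

External rays are among the easiest objects to draw in the dynamical plane of
$f(z)=z^2+c$. If the parameter and the angle are computable, then any compact piece
of a ray can be found by extracting square roots. This paper is about what happens at
the end of the ray.

Assume that the filled Julia set $K$ is connected, let $J=\partial K$, and let
$\phi:\CC\setminus\ov\DD\to\CC\setminus K$ be the conformal map tangent to the
identity at infinity. The {\it impression} $\imp(\alpha)$ of an angle
$\alpha\in\TT=\RR/\ZZ$ is the set of limit values of $\phi$ at $e^{2\pi i\alpha}$.
The {\it principal impression} $\pimp(\alpha)\subset\imp(\alpha)$ is the set of limit
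values along the radius.

Binder, Rojas and Yampolsky \cite{BRY} constructed a computable parameter $c$ and a
computable Cantor set of angles with non-computable impressions. Their polynomial has
a Siegel disk with a smooth boundary and a non-computable conformal radius. Its Julia
set is therefore non-computable, and their argument depends on this. They left two
problems open.

\medskip\noindent
{\bf Question 1.} {\sl Can the principal impression of a computable angle be
non-computable?}

\medskip\noindent
{\bf Question 2.} {\sl Can the impression of a computable angle be non-computable
when the Julia set is computable?}

\medskip
Both answers are positive, and no specially constructed parameter is needed. For an
irrational $\theta\in(0,1)$, put $a=e^{2\pi i\theta}/2$ and $c=a-a^2$. Then $a$ is a
fixed point of $f$ with rotation number $\theta$. We write $\Delta$ for the Siegel
disk around $a$. If $a$ is a Cremer point, we set $\Delta=\emptyset$ and, by
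convention, $\ov\Delta=\{a\}$. Let $C_\theta$ be the Cantor set of angles on which
doubling acts with rotation number $\theta$; this is the set of angles used in
\cite{BRY}.

\begin{main}
Let $\theta$ be any computable irrational number, and let $\rho=\dist(c,\ov\Delta)$.

\smallskip\noindent
{\rm(A)} Suppose $\rho>0$. For every left-computable $s\in(0,\rho)$ there is a
computable Cantor set $C\subset C_\theta$ such that
$$\dist(c,\imp(\alpha))=\dist(c,\pimp(\alpha))=s\quad\text{for all }\alpha\in C.$$
If $s$ is not computable, then none of these sets $\imp(\alpha)$, $\pimp(\alpha)$ is
computable.

\smallskip\noindent
{\rm(B)} The following are equivalent:
\begin{enumerate}
\item $\imp(\alpha)$ is computable for every computable $\alpha\in C_\theta$;
\item $\pimp(\alpha)$ is computable for every computable $\alpha\in C_\theta$;
\item $J$ is computable, and the critical point lies on the boundary of a Siegel disk.
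\end{enumerate}
\end{main}

Computable angles are dense in $C$. In the Cremer case $\rho>0$ and $J$ is computable
\cite{BBY}. Thus {\it every} computable non-Brjuno number $\theta$ answers both
questions. Part (A) also applies to the parameters of \cite{BRY}. Part (B) shows that
every non-computable Julia set in this family has a non-computable impression with a
computable angle. When $\rho=0$, this impression is a single point: a computable ray
lands at a non-computable point.

The geometric step of the proof is Theorem \ref{th-imp}. For every irrational
$\theta$, it expresses the impressions of the angles in $C_\theta$ through the
critical orbit. The closest earlier result is due to Gao, Huang and Peng \cite{GHP},
who proved that in the Cremer case almost all of these impressions reduce to $a$. We
have to control the exceptional ones. We also show that they are accumulated from both
sides. For the hairs of the postcritical set, this was proved by Cheraghi \cite{Che}
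when $\theta$ is of high type.

We rely on three recent preprints: the a priori bounds of Dudko and Lyubich \cite{DL},
the bubble bounds of Dudko and Lim \cite{DLi}, and the quasiconformal reflections of
\cite{GHP}. The statements we need are in \S\ref{sec-bounded}. The case $\rho=0$ of
(B) also uses the theorem of the preprint \cite{Jor} that all quadratic Siegel disks
are Jordan domains. The pullback argument of \S\ref{sec-limbs} is in the tradition of
Petersen \cite{Pet} and Yampolsky \cite{Yam}. The idea of realizing a prescribed
semi-computable number by a sequence of small drops comes from Braverman and Yampolsky
\cite{BY}, who vary the parameter where we vary the angle.

\section{Background on computability}

A real number is {\it computable} if an algorithm approximates it to any requested
precision. It is {\it left-computable} if it is the limit of a computable increasing
sequence of rationals; non-computable numbers of this kind are dense in $\RR$. A
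compact set is {\it computable} if an algorithm approximates it to any requested
precision in the Hausdorff metric. The distance from a computable point to such a set
is computable.

An open set is {\it lower-computable} if it is the union of a computable sequence of
rational balls. A compact set is {\it upper-computable} if its complement is
lower-computable. A condition is {\it semi-decidable} if some algorithm halts exactly
when the condition holds. For example, the inclusion of an upper-computable compact
set in a lower-computable open set is semi-decidable. Rational bounds for finitely
many constants may always be built into an algorithm. See \cite{BY} for details.

\begin{thm}[\cite{BBY,BY}]\label{th-by}
Let $\theta$ be a computable irrational. Then $K$, $\phi$, and the Green's function
$G$ of $K$ are computable. In the Cremer case $J$ is computable. In the Siegel case
$J$ is computable if and only if the conformal radius of $\Delta$ at $a$ is computable.
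\end{thm}

We will use two facts on Riemann maps. The Riemann map of a lower-computable simply
connected domain is computable if the boundary has a dense computable sequence
\cite{Her}. If the boundary is a Jordan curve with a computable injective
parametrization, then the map is computable on the closed disk (see \cite{BRY2}).

\section{Siegel disks of bounded type and uniform bounds}\label{sec-bounded}

\subsection{Phases and angles}
Let $p_m/q_m$ be the convergents of $\theta$. Put $\delta_m=q_m\theta-p_m$ and
$\ell_m=|\delta_m|$. We call the points of the circle on which $x\mapsto x+\theta$
acts {\it phases}. Let $x_k=-k\theta$ for $k\ge0$; all other phases are {\it regular}.
The {\it vertices} $x_k$, $0\le k<q_{m+1}$, cut $\TT$ into closed {\it tiles of level
$m$}, whose lengths lie between $\ell_m$ and $2\ell_m$. Set
$$\Theta(x)=\sum_{n\ge1}2^{-n}\,\mathbf 1_{[1-\theta,1)}\big(x+(n-1)\theta\bmod 1\big).$$
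This map is injective, preserves cyclic order, and satisfies
$\Theta(x+\theta)=2\Theta(x)$. It is continuous at regular phases, and at $x_k$ it
jumps over an arc of length $2^{-k-1}$, the {\it $k$-th gap}. The complement of the
open gaps is $C_\theta$ \cite{BS}; it has measure zero.

For the rest of this section $\theta$ is of bounded type, and the constants in
$\lesssim$ and $\asymp$ are absolute. The words ``bounded'' and ``definite'' refer to
such constants. The Siegel disk, now denoted $Z$, is a Jordan domain. Let
$\xi:\TT\to\partial Z$ be the conjugacy with the rotation for which $\xi(0)=0$, and
put $c_n=\xi(n\theta)$ for $n\in\ZZ$. The Julia set is locally connected \cite{Pet}.
The set $K$ is the union of $\ov Z$ and the {\it limbs} $L_k$ attached at the points
$c_{-k}$. The rays with angles in the $k$-th gap land in $L_k$. Let $B_0=-\ov Z$. The
components of $f^{-k}(B_0)$ are the {\it bubbles of generation $k$}. The bubble $B_k$
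with root $c_{-k}$ is called {\it primary}.

Let $\psi:\CC\setminus\ov\DD\to\CC\setminus\ov Z$ be conformal with $\psi'(\infty)>0$.
We use the anticonformal universal covering
$$\Psi:\HH\to\CC\setminus\ov Z,\qquad\Psi(w)=\psi(e^{2\pi i\ov w}),$$
and call $\Im w$ the {\it height} of $\Psi(w)$. Heights are bounded on $K$. Define an
increasing homeomorphism $X:\RR\to\RR$ by $\Psi\circ X=\xi$ and $X(0)\in[0,1)$. For an
arc of phases $I$, let $\mu(I)=|X(I)|$. Denote by $\gamma_k$ the image of the vertical
line over $X(x_k)$. A {\it cone} at $t\in\RR$ is a set $\{|\Re w-t|\lesssim\Im w\}$.

\subsection{Known bounds}

\begin{thm}\label{th-bounds}
The following hold with absolute constants.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 1.3]{DL}} There is a closed uniform quasidisk
$\widehat Z\supset\ov Z$ on which $f$ is injective.
\item[(b)] {\rm(\cite[Theorem 3.2]{DLi}; see \cite[\S3.2 and Lemma 4.3(i)]{GHP})} Let
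$T$ be a tile of level $m\ge1$. Then $\mu(T)\lesssim\vartheta^m$ for an absolute
$\vartheta<1$. Moreover, $\mu(I)\asymp\mu(T)$ if $I$ is an adjacent tile, or a tile of
level $m+1$ at an end of $T$, or an arc which overlaps $T$ and has length between
$\ell_m$ and $2\ell_m$.
\item[(c)] {\rm\cite[Theorem A]{DLi}} Every bubble $B$ lies in a closed uniform
quasidisk $\widehat B$. In the hyperbolic metric of $\CC\setminus\ov Z$, the set
$\widehat B_k\setminus\{c_{-k}\}$ is within bounded distance of $\gamma_k$, and
$\widehat B$ has bounded diameter if $B$ is not primary. If $q_m\le k<q_{m+1}$ with
$m\geq1$, then $\diam B_k\lesssim|c_{-k}-c_{q_m-k}|$.
\end{enumerate}
\end{thm}

Fix a level $m\ge m_0$, where $m_0$ is a large absolute constant. Write $Q=q_{m+1}$
and $\ell=\ell_m$. Consider the piecewise linear periodic function whose value at
$X(x_k)$, $k<Q$, is the mean of $\mu$ over the two tiles meeting at $x_k$. Its graph
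projects under $\Psi$ to the boundary of a Jordan domain $W=W_m\supset\ov Z$. Let
$\zeta(x)\in\partial W$ be the point over $X(x)$. By (b), for each tile $T$ the arc
$\zeta(T)$ has bounded hyperbolic length in $\CC\setminus\ov Z$. Hence
\begin{equation}\label{eq-box}
\diam\zeta(I)\lesssim\dist(p,Z)\quad\text{if }p\in\zeta(I)\text{ and }|I|\lesssim\ell.
\end{equation}
Every $z\in\ov W\setminus\{a\}$ has a phase $\pi(z)$. On $\ov Z$ it is the internal
angle, measured from the critical point. Outside it is $X^{-1}(\Re\Psi^{-1}(z))$.

\begin{thm}[{\cite[Theorem 4.1, Lemma 4.5 and its proof]{GHP}}]\label{th-refl}
For $0\le j<Q$ there is a uniformly quasiconformal orientation-reversing involution
$S_j$ of $\ov W$. It fixes $a$ and the two arcs on which $\pi=x_j$ or $\pi=x_j+1/2$,
and it exchanges the two sides of their union. On $\ov Z$ it is a reflection in the
linearizing coordinate. The equality $\pi\circ S_j=2x_j-\pi$ holds on $\ov Z$ and on
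$\partial W$, and holds up to an error of $2\ell$ elsewhere.
\end{thm}

Let $F=F_m:\ov\DD\to\ov W$ be the Riemann map with $F(0)=a$ and $F(1)=\zeta(0)$, and
put $v=v_m=F^{-1}\circ\zeta$. The counting estimate \cite[(4.3)]{GHP} gives an
absolute $\beta>0$ such that
\begin{equation}\label{eq-holder}
|I|\lesssim|v(I)|^{\beta}+\ell\quad\text{for every arc of phases }I.
\end{equation}

We take standard facts on conformal maps and quasidisks from \cite{Pom}. The one used
most often is {\it Beurling's estimate}. If $\Omega$ is simply connected and
$E\subset\partial\Omega$ has definite harmonic measure at $z$, then
$\dist(z,E)\lesssim\dist(z,\partial\Omega)$. For bounded $\Omega$, also
$\dist(z,E)\lesssim\diam E$.

\subsection{Approximation by the critical orbit}

\begin{lem}\label{lem-carrot}
For $k=0,1$, the points $y\in\gamma_k$ satisfy $|y-c_{-k}|\lesssim\dist(y,Z)$. The
lift $\tl B_0$ of $B_0$ with root $X(0)$ lies in a cone at $X(0)$ and reaches a
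definite height.
\end{lem}

\begin{proof}
Since $0\in\partial\widehat Z$, there is a path $\eta$ from $0$ to $\infty$ whose
arclength parametrization satisfies $\dist(\eta(t),Z)\gtrsim t$. As $c\in\ov Z$ and
$|c|\ge1/4$, it stays a definite distance from $c$. So its pullback starting at
$c_{-1}$ has the same property. It suffices to treat points $y\in\gamma_k$ of small
height. By \cite[Corollary 4.18]{Pom}, a crosscut through $y$ of length
$\lesssim\dist(y,Z)$ separates $c_{-k}$ from $\infty$. Our path meets this crosscut,
necessarily at a time $t\lesssim\dist(y,Z)$. This proves the first claim.

By Theorem \ref{th-bounds}(c), it follows that $\dist(y,Z)\gtrsim|y|$ on
$\widehat B_0$. Join $0$ to a point of $B_0$ by an arc in $\widehat B_0$ along which
the arclength from $0$ is comparable to the distance from $0$. The lift of this arc
stays in one cone until it reaches a small definite height. The rest of the arc has
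bounded length and is a definite distance from $Z$, so it has bounded hyperbolic
length. Thus $\tl B_0$ lies in a cone. Finally, by symmetry $B_0$ carries half of the
harmonic measure of $\ov Z\cup B_0$ at $\infty$, so $\tl B_0$ cannot be small.
\end{proof}

\begin{lem}\label{lem-stolz}
There is an absolute $\Lambda\ge1$ such that, for every tile $T$ of level $m$,
$$F^{-1}(\xi(T))\subset\Sigma_m(T):=\{w\in\ov\DD:\ \dist(w,v(T))\le\Lambda(1-|w|)\}.$$
On the arc $\lambda_j=F^{-1}(\{\pi=x_j\}\cup\{a\})$, $j<Q$, we have
$|w-v(x_j)|\le\Lambda(1-|w|)$.
\end{lem}

\begin{proof}
Extend $F^{-1}S_jF$ to the sphere by symmetry in the unit circle. Its fixed curve is a
uniform quasicircle through $\infty$. On this curve $v(x_j)$ lies between
$w\in\lambda_j$ and $1/\ov w$, so the second claim is Ahlfors' three-point condition.
If $T=[x_i,x_j]$, then $\Sigma_m(T)$ contains the Jordan curve
$\lambda_i\cup\lambda_j\cup v(T)$. Since $\Sigma_m(T)$ is star-shaped about $0$, it
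also contains the enclosed sector.
\end{proof}

\begin{lem}\label{lem-tip}
If $|n|<Q$ and the phase of $p\in\partial W$ is within $10\ell$ of $n\theta$, then
$|c_n-p|\lesssim\dist(p,Z)$.
\end{lem}

\begin{proof}
We claim that for an absolute $L\ge10$, the arc $\zeta(n\theta+[-L\ell,L\ell])$ has
definite harmonic measure at $c_n$ in $W$. The lemma then follows from Beurling's
estimate and \eqref{eq-box}. Each $c_n$ is obtained from $c_0$ or $c_{-1}$ by applying
at most two of the maps $S_j$. So it is enough to treat $n=-k$ with $k=0,1$.

Let $r=\dist(c_{-k},\partial W)$, and take $y\in\gamma_k$ with $|y-c_{-k}|=r/2$. By
Lemma \ref{lem-carrot}, for a small absolute $\eps$ the disk $U=B(y,\eps r)$ lies in
$W\setminus\ov Z$, over the two tiles which meet at $x_k$. In the hyperbolic metric of
$W$, it has definite inradius and is within bounded distance of $c_{-k}$.

Put $w=F^{-1}(c_{-k})$ and $I=x_k+[-L\ell,L\ell]$, where $L\ell<1/8$. Suppose that
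$\diam v(I)\le1-|w|$. For each vertex $x_j\in I$, the arc $\lambda_j$ contains a point
of modulus $|w|$. By Lemma \ref{lem-stolz}, this point is within bounded hyperbolic
distance of $w$. Its image under $F$ is fixed by $S_j$. Hence $S_j(U)$ contains a
hyperbolic disk of definite radius within bounded distance of $c_{-k}$, with constants
independent of $L$. The phases on $S_j(U)$ are within $4\ell$ of $2x_j-x_k$, so we can
choose $\gtrsim L$ of these disks to be disjoint. Comparing areas bounds $L$.

For a larger absolute $L$ we therefore have $\diam v(I)>1-|w|$. Since
$|w-v(x_k)|\le\Lambda(1-|w|)$, the claim follows.
\end{proof}

\begin{prop}\label{pr-key}
For $z\in\partial Z$ write $r(z)=\dist(z,\partial W)$.
\begin{enumerate}
\item[(a)] Given $z=\xi(x)$ and a sign $\pm$, there is $0\le n<Q$ such that
$$|c_n-z|\lesssim r(z),\qquad n\theta\equiv x\pm t,\qquad
\ell\le t\lesssim\big(r(z)/|z-a|\big)^{\beta/2}+\ell.$$
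\item[(b)] There is a tile $T$ of level $m$ such that every $z\in\xi(T)$ is within
$O(r(z))$ of the disk $B(a,\dist(a,\partial W))$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $w=F^{-1}(z)$ and $D=1-|w|$.

(a) Let $T\ni x$ be a tile. Prolong $v(T)$ in the direction $\pm$ by an arc of length
$D$. By Lemma \ref{lem-stolz}, the resulting arc has definite harmonic measure at $w$.
So its image contains a point $p$ with $|p-z|\lesssim r(z)$. By \eqref{eq-holder},
$\pi(p)=x\pm t'$ with $-2\ell\le t'\lesssim D^\beta+\ell$. Choose $0\le n<Q$ with
$n\theta\in\pi(p)\pm[3\ell,5\ell]$. Lemma \ref{lem-tip} gives
$|c_n-p|\lesssim|p-z|$. Finally, the Koebe growth theorem centered at $z$ gives
$|z-a|\le4r(z)/D^2$.

(b) Let $p\in\partial W$ be a point nearest to $a$, and let $T\ni\pi(p)$. Round disks
in $W$ are hyperbolically convex \cite{Jorg}, so the geodesic from $a$ to $p$ lies in
the closed disk in question. Let $z\in\xi(T)$. If $\diam v(T)\le D$, then by Lemma
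\ref{lem-stolz} the point $z$ is within bounded hyperbolic distance of this geodesic.
Otherwise $v(T)$ has definite harmonic measure at $w$, and $|z-p|\lesssim r(z)$ by
Beurling's estimate and \eqref{eq-box}.
\end{proof}

\section{Impressions of the angles in $C_\theta$}

\subsection{Passing to the limit}
Now let $\theta$ be any irrational, and let $c_n=f^n(0)\in J$ for $n\geq0$. Define
$$\Gamma=\ov{\{(n\theta,c_n):n\ge0\}}\subset\TT\times J,\qquad
\Gamma_x=\{z:(x,z)\in\Gamma\}.$$

\begin{thm}\label{th-imp}
For every regular phase $x$ we have $\imp(\Theta(x))=\Gamma_x$. Moreover,
$c_n\in\pimp(\Theta(n\theta))$ for all $n\ge1$.
\end{thm}

Let $\theta_\nu$ be obtained from $\theta$ by replacing all partial quotients after
the $\nu$-th by $1$. We mark the corresponding objects by the index $\nu$. Pass to a
subsequence along which $\ov Z_\nu$ converges in the Hausdorff metric. Let
$H\subset K$ be the limit with its holes filled in. Then $\psi_\nu$ and $\Psi_\nu$
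converge to the corresponding maps $\psi$ and $\Psi$ for $\CC\setminus H$. By Theorem
\ref{th-bounds}(b), both $X_\nu$ and $X_\nu^{-1}$ are equicontinuous. So we may assume
that $X_\nu$ converges uniformly to a homeomorphism $X$.

Let $\Gamma'\supset\Gamma$ be the closed set of all subsequential limits of points
$(t_\nu,\xi_\nu(t_\nu))$. The Green's function of $K_\nu$ does not exceed that of
$\ov Z_\nu$. It is therefore at most $C_0\vartheta^m$ on $W_{m,\nu}$, where $C_0$ and
$\vartheta$ may be taken rational. Set
$$e_m(z)=\dist\big(z,\{G>C_0\vartheta^m\}\big).$$
These functions decrease to $0$ uniformly on $J$. If $z_\nu\in\ov Z_\nu$ and
$z_\nu\to z$, then $\limsup\dist(z_\nu,\partial W_{m,\nu})\le e_m(z)$, because
$G_\nu\to G$. Thus Proposition \ref{pr-key}(a) gives the following.

\begin{prop}\label{pr-limit}
Let $(x,z)\in\Gamma'$, $z\ne a$, and $m\ge m_0$. For each sign there is
$0\le n<q_{m+1}$ such that
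$$|c_n-z|\lesssim e_m(z),\qquad n\theta\equiv x\pm t,\qquad
\ell_m\le t\lesssim\big(e_m(z)/|z-a|\big)^{\beta/2}+\ell_m.$$
In particular, if $z\in J\setminus\{a\}$, then $(x,z)$ is a limit of points
$(n\theta,c_n)$ with $n\theta$ on either prescribed side of $x$.
\end{prop}

\begin{lem}\label{lem-primary}
As $k\to\infty$, we have $\limsup_\nu\diam B_{k,\nu}\to0$. The same holds for the
lifts of these bubbles to $\HH$.
\end{lem}

\begin{proof}
Let $q_m\le k<q_{m+1}$, and let $p_\nu\in\partial W_{m,\nu}$ be the point over the
vertex with index $k$. By Theorem \ref{th-bounds}(c) and Lemma \ref{lem-tip},
$\diam B_{k,\nu}\lesssim\dist(p_\nu,Z_\nu)$. The points $p_\nu$ converge to a point
$p\in\CC\setminus H$ of height $\lesssim\vartheta^m$. Since $H$ is fixed,
$\dist(p,H)\to0$ as $m\to\infty$. A small bubble attached to $Z_\nu$ has small height,
so by Theorem \ref{th-bounds}(c) its lift is small too.
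\end{proof}

\subsection{Shrinking of limbs}\label{sec-limbs}
Let $\tl B_k$ and $\tl L_k$ denote the lifts with root $X(-k\theta)$.

\begin{prop}\label{pr-limbs}
Let $x$ be regular. Then $\limsup_\nu\diam\tl L_{k,\nu}\to0$ as $x_k\to x$.
\end{prop}

\begin{proof}
We work with $\theta_\nu$ for large $\nu$ and drop the index. In this proof constants
may depend on the limiting rotation number, but not on $k$ or $\nu$. ``Bounded
distance'' refers to the hyperbolic metric of $\HH$.

\smallskip\noindent
{\it Step 1: inverse branches.} For $y\in\RR\setminus(\theta+\ZZ)$, the {\it branch
along $y$} is the lift $h:\HH\to\HH$ of $f^{-1}$ which sends $X(t)$ to $X(t-\theta)$
for $t$ in the component of $\RR\setminus(\theta+\ZZ)$ containing $y$. It maps $\HH$
conformally onto the complement of the lifts of $B_0$. It is continuous up to the
boundary, and $h(w+2)=h(w)+1$. The successive components of
$\RR\setminus X(\theta+\ZZ)$ are sent alternately to real intervals and to boundaries
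of lifts of $B_0$. Comparing Green's functions shows that $\Im h(w)\ge\frac12\Im w$.

Let $h_n$ be the composition of the branches along $0,-\theta,\dots,-(n-1)\theta$. We
call $n$ the {\it time}. The branches do not increase hyperbolic distances, and
$h_k(\tl B_0)=\tl B_k$, $h_k(\tl L_0)=\tl L_k$.

By Lemma \ref{lem-carrot} and the maximum principle, the periodic function
$\Re(h(w)-w/2)$ has bounded oscillation. Let $d_n$ be the largest horizontal distance
from a point of a lifted bubble of generation at most $n$ to the root of its lifted
limb. Since $f(L_{i+1})=L_i$ and $f(L_0)=K$, we get $d_{n+1}\le(d_n+1)/2+O(1)$. Bubbles
are dense in each limb, so for some bounded integer $M$
$$\tl L_0\subset R:=X([-M,M])\times[0,M].$$

\smallskip\noindent
{\it Step 2: close points.} Call a point {\it close} if its Euclidean distance from
$X(-k\theta)$ is $o(1)$, where we first take $\limsup_\nu$ and then let $x_k\to x$. All
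these estimates will be uniform in the point. By the maximum principle it suffices to
show that $h_k(\partial R)$ is close.

The bubble $\tl B_k$ is close by Lemma \ref{lem-primary}. A point within bounded
distance of a close point is close. Moreover,
\begin{equation}\label{eq-close}
\text{a lifted bubble of generation $\le k$ which contains a close point is close.}
\end{equation}
For a non-primary bubble this follows from the bound on its hyperbolic diameter. For a
primary bubble $B_i$, Theorem \ref{th-bounds}(c) shows that its root is close modulo
$1$. Hence $x_i\to x$. Since $x$ is regular, $i\to\infty$, and Lemma \ref{lem-primary}
applies.

The top of $R$ is within bounded distance of $\tl B_0$, so its image is close. The
vertical sides of $R$ are within bounded distance of $\tl B_0\pm M$. These two bubbles
contain points within bounded distance of $\tl B_0$, so their images are close by
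\eqref{eq-close}. It remains to treat the bottom of $R$.

\smallskip\noindent
{\it Step 3: points far from the root.} By continuity, we need only consider
$t\in[-M,M]$ outside $\theta\ZZ+\ZZ$. Let $N(t)$ be the first time at which the image
of $X(t)$ is not real. At this time it lies on a lift $A$ of $B_0$. Fix a large
absolute $j_0$.

Suppose $t$ is not between $\delta_{j_0}$ and $\delta_{j_0+1}$. We claim that $N(t)$ is
bounded. At each step consider the points of $\theta+\ZZ$ between the current phases of
$t$ and of $0$. If there are none, the distance between these phases is unchanged. If
their number is odd, the time $N(t)$ is reached. If it is positive and even, the
distance drops by at least $1$, and the new phases are separated by an integer. The
last event can occur only in the first $M$ steps. Hence the distance stays bounded
below, and after a bounded time exactly one point of $\theta+\ZZ$ falls between the
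phases. This proves the claim.

By the height estimate in Step 1, at time $N(t)$ some point of $A$ is within bounded
distance of $\tl B_{N(t)}$. By \eqref{eq-close}, $h_k(X(t))$ is close.

\smallskip\noindent
{\it Step 4: points near the root.} Let $t$ be between $\delta_{j_0}$ and
$\delta_{j_0+1}$. If $N(t)>k$, then $t=o(1)$ and $h_k(X(t))=X(t-k\theta)$ is close.
Otherwise $N=N(t)\le k$ is the first $n\geq1$ for which $n\theta$ falls between $0$ and
$t$ modulo $1$. Thus
$$N=q_j+bq_{j+1},\qquad j\ge j_0,\quad1\le b\le b_j:=(q_{j+2}-q_j)/q_{j+1}.$$
Write $A_{j,b}$ for the bubble $A$. By \eqref{eq-close}, it suffices to find one close
point in its image at time $k$. We assume $\delta_j>0$; the other case is symmetric.

Say that $w\in\HH$ {\it sees} an interval $I$ if $X(I)$ has definite harmonic measure
at $w$. This harmonic measure does not decrease under a branch which keeps $X(I)$ real.
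If a branch $h$ sends $X(I)$ into a lift of $B_0$, then Brownian motion from $h(w)$ hits
that lift with definite probability. By Lemma \ref{lem-carrot}, $h(w)$ is then within
bounded distance of it.

Choose $w_j\in\tl B_0$ of height $\mu([0,\delta_j])$. The intervals
$$I^+=(\ell_j-\ell_{j+1},\ell_j),\qquad I^-=(-\ell_j-\ell_{j+1},-\ell_j)$$
have length $\ell_{j+1}$. They lie within $\ell_{j+1}$ of $\ell_j+\ell_{j+1}$ and of
$-\ell_j$ respectively, and these are the vertices of level $j$ adjacent to $0$. By
Theorem \ref{th-bounds}(b), $w_j$ sees both intervals.

The first $n\geq1$ with $n\theta\in(0,\ell_j)$ is $q_j+q_{j+1}$, and $n\theta$ is then
the left end of $I^+$. At that time, therefore, the image of $w_j$ is within bounded
distance of $A_{j,1}$. Since $h_k(w_j)\in\tl B_k$, this settles the case $b=1$, for
every $j\ge j_0$.

For general $b$, translate by an integer so that $A_{j,b}=\tl B_0$ at time $N$. The
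current phase becomes $y=-\ell_j+b\ell_{j+1}$. We follow the point $w_j\in A_{j,b}$ and
the interval $I^-$ from time $N$ on. For $1\le n<q_{j+1}+q_{j+2}$, the only points
$n\theta$ in $(-\ell_j-\ell_{j+1},0)$ are
$$iq_{j+1}\theta\equiv-i\ell_{j+1},\qquad1\le i\le b_j+1.$$
Since $\ell_j=b_j\ell_{j+1}+\ell_{j+2}$, the first one to the left of $y$ has
$i=b_j-b+1$, and it separates $y$ from $I^-$. So $X(I^-)$ stays real until the time
$$N+(b_j-b+1)q_{j+1}=q_{j+1}+q_{j+2},$$
when it is sent into $A_{j+1,1}$.

If this time is at most $k$, our point is then within bounded distance of $A_{j+1,1}$.
Its final image is close by the case $b=1$. If this time exceeds $k$, then $j\to\infty$
with $k$. The final image sees an interval within $2\ell_j$ of $-k\theta$, so it is
close again.
\end{proof}

\subsection{Proof of Theorem \ref{th-imp}}
Let $x$ be regular, $\alpha=\Theta(x)$, and $g=\psi^{-1}\circ\phi$. We first show that
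\begin{equation}\label{eq-ext}
g(\omega)\to e^{2\pi iX(x)}\quad\text{as }\omega\to e^{2\pi i\alpha}.
\end{equation}
Consider the arc of length $|\omega|-1$ centered at $\omega/|\omega|$. Finitely many
gaps cover more than half of it, and their phases $x_k$ are near $x$. For large $\nu$,
the corresponding gaps of $\theta_\nu$ also cover half of the arc. By Beurling's
estimate and Koebe's theorem, $g_\nu(\omega)$ is within
$O((|\omega|-1)|g_\nu'(\omega)|)$ of one of the sets $\psi_\nu^{-1}(L_{k,\nu})$ for
these $k$. Let $\nu\to\infty$. Since $(|\omega|-1)|g'(\omega)|\to0$ as $|\omega|\to1$,
Proposition \ref{pr-limbs} gives \eqref{eq-ext}.

Let $n\ge1$. Apply Lemma \ref{lem-tip} with $p$ over $n\theta$, let $\nu\to\infty$, and
then let $m\to\infty$. We see that $c_n$ is a limit value of $\Psi$ along the vertical
line over $X(n\theta)$. By Lindel\"of's theorem it is a limit value along every curve
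ending at $X(n\theta)$. So \eqref{eq-ext} gives $c_n\in\pimp(\Theta(n\theta))$. The
graph of $\alpha\mapsto\imp(\alpha)$ is closed, and $\Theta$ is continuous at $x$.
Hence $\Gamma_x\subset\imp(\alpha)$.

Conversely, let $z\in\imp(\alpha)\setminus\{a\}$. By \eqref{eq-ext},
$z=\lim\Psi(w_i)$ with $w_i\to X(x)$. By Beurling's estimate there are phases
$t=t_{i,\nu}$ such that
$$|X_\nu(t)-w_i|\le2\Im w_i,\qquad
|\xi_\nu(t)-\Psi_\nu(w_i)|\lesssim\dist(\Psi_\nu(w_i),Z_\nu).$$
Letting $\nu\to\infty$ and then $i\to\infty$, we get $(x,z)\in\Gamma'$. So
$z\in\Gamma_x$ by Proposition \ref{pr-limit}. Thus
$\Gamma_x\subset\imp(\alpha)\subset\Gamma_x\cup\{a\}$. As $\imp(\alpha)$ is connected
and $\Gamma_x$ is closed and non-empty, the two sets are equal.\qed

\section{Proof of the Main Theorem}
From now on $\theta$ is computable.

\subsection{An upper-computable set containing the critical orbit}
When $J$ is not computable, we need a way to discard the preimages of $\Delta$.

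\begin{lem}\label{lem-Y}
There is an upper-computable compact set $Y$ with $\Delta\subset Y\subset J\cup\Delta$
and $\Gamma'\subset\TT\times Y$.
\end{lem}

\begin{proof}
In the Cremer case take $Y=K$. In the Siegel case, note that $\widehat Z_\nu$ contains
$Z_\nu$ and misses $-Z_\nu$. So $\widehat Z_\nu$ is the image of $\ov\DD$ under a
homeomorphism of the sphere which is bi-H\"older with absolute constants. Consider all
homeomorphisms $g$ with these H\"older bounds such that
$$c_n\in g(\ov\DD)\ \text{ for all }n\ge0,\qquad g(\DD)\cap(-g(\DD))=\emptyset.$$
The pairs $(g,g^{-1})$ lie in a computably compact space of pairs of H\"older maps. The
failure of any of the defining conditions is semi-decidable. Hence the union $E$ of the
sets $g(\ov\DD)$ is upper-computable.

Every limit of the disks $\widehat Z_\nu$ is one of these sets. Each of the sets
contains $\partial\Delta$, which lies in the closure of the critical orbit, and does
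not contain $\infty$ in its interior. So it contains $\Delta$, and therefore misses
$-\Delta$. Take $Y=K\cap\bigcap_{n\ge0}f^{-n}(E)$. The inclusions follow, since
$\Gamma'$ is forward invariant and every component of the interior of $K$ other than
$\Delta$ passes through $-\Delta$.
\end{proof}

\subsection{The construction}
We prove (A). Fix a rational $s_*\in(s,\rho)$ and let $U=\ov{B(c,s_*)}$. Consider the
lower semi-continuous function $d(x)=\dist(c,\Gamma_x)$.

\begin{lem}\label{lem-semi}
For a closed rational arc $\sigma$ and a rational $t\in(0,s_*)$, the condition ``$d>t$
on $\sigma$'' is semi-decidable.
\end{lem}

\begin{proof}
The set $Y\cap U$ is upper-computable and lies in $J$. The open sets $\{e_m<\eps\}$ are
lower-computable and increase with $m$. So for any $\eps>0$ we can find $m$ with
$e_m<\eps$ on $Y\cap U$. Since $a\notin U$, Proposition \ref{pr-limit} lets us compute
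$N(\eps)$ such that each point of $\Gamma\cap(\TT\times U)$ is within $\eps$ of some
$(n\theta,c_n)$ with $n\le N(\eps)$. The condition holds if and only if, for some
$\eps$, all these points are more than $\eps$ away from $\sigma\times\ov{B(c,t)}$.
\end{proof}

\begin{lem}\label{lem-dense}
For $t<s_*$, the open set $\{d>t\}$ is dense in $\TT$.
\end{lem}

\begin{proof}
Let $\eps_m=\max_Je_m$. We have $e_m(a)\le\dist(a,J)+\eps_m$, and the closed disk of
radius $\dist(a,J)$ about $a$ lies in $\ov\Delta$. Pass to the limit in Proposition
\ref{pr-key}(b). We obtain a tile $T_m$ such that $\dist(c_n,\ov\Delta)\lesssim\eps_m$
whenever $n\theta$ is interior to $T_m$.

Given an open arc $\sigma$, choose $N$ such that every phase enters $\sigma$ within $N$
rotations. For some $j\le N$, the set $\sigma\cap(T_m+j\theta)$ contains an open arc
$\sigma'$ avoiding $0,\theta,\dots,N\theta$. For $x\in\sigma'$, the set $\Gamma_x$ lies
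in the image under $f^j$ of an $O(\eps_m)$-neighborhood of $\ov\Delta$. This image
misses $U$ when $m$ is large.
\end{proof}

The next lemma provides the small drops.

\begin{lem}\label{lem-drop}
Let $t<t'<s_*$, and let $\sigma$ be an open arc containing a phase at which $d<t$. Then
there are infinitely many $n$ with $n\theta\in\sigma$ and
$$t<d(n\theta)\le|c_n-c|<t'.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem-dense}, $\sigma\cap\{d>t\}$ is a non-empty proper open subset of
$\sigma$. Any of its components has an endpoint $x\in\sigma$, and $d(x)\le t$. Take
$z\in\Gamma_x$ with $|z-c|\le t$. By Proposition \ref{pr-limit}, $(x,z)$ is a limit of
points $(n\theta,c_n)$ with $n\theta$ in that component.
\end{proof}

Let $s_k\nearrow s$ be a computable, strictly increasing sequence of positive
rationals. At stage $0$, take a closed rational arc around the phase $\theta$; note that
$d(\theta)=0$. At stage $k\ge1$, choose in the interior of each arc of stage $k-1$ two
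disjoint closed rational arcs $\sigma$ of length less than $2^{-k}$, such that:
\begin{enumerate}
\item[(i)] $d>s_k$ on $\sigma$;
\item[(ii)] the interior of $\sigma$ contains a phase $n\theta$ with $n\geq1$ and
$|c_n-c|<s_{k+1}$;
\item[(iii)] for some $N\ge k$, the arc $\sigma$ avoids $x_0,\dots,x_N$, so that
$\Theta(\sigma)$ lies in a known closed dyadic interval $I$ of length $2^{-N}$;
\item[(iv)] for some rational $\tau\in(1,1+2^{-k})$, we have
$|\phi(\tau e^{2\pi i\alpha})-c|<s_{k+1}$ for all $\alpha\in I$.
\end{enumerate}
Such arcs exist. Indeed, Lemma \ref{lem-drop} with $t=s_k$ and $t'=s_{k+1}$ applies to
the previous arc and gives two phases $n\theta$. By Theorem \ref{th-imp}, the ray with
angle $\Theta(n\theta)$ accumulates at $c_n$. So all sufficiently small arcs around
these phases satisfy (i)--(iv). The conditions are semi-decidable by Lemma
\ref{lem-semi}, and thus an exhaustive search finds suitable arcs.

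The construction defines a Cantor set of regular phases. Let $C$ be its image under
$\Theta$. By (iii), $C$ is a computable Cantor set, and each computable sequence of
choices gives a computable angle in $C$. For $\alpha=\Theta(x)\in C$, conditions (i) and
(iv) together with Theorem \ref{th-imp} give
$$s\le d(x)=\dist(c,\imp(\alpha))\le\dist(c,\pimp(\alpha))\le s.$$
This proves (A).

\subsection{The critical point on the boundary}
We prove (B). If $\rho>0$, then (3) fails, and (1) and (2) fail by (A). So assume
$\rho=0$. Then $a$ is a Siegel point and $0\in\partial\Delta$. By \cite{Jor}, $\Delta$
is a Jordan domain. Let $\varphi:\ov\DD\to\ov\Delta$ be the linearizing map with
$\varphi(1)=0$, and put $\xi(x)=\varphi(e^{2\pi ix})$.

The set $\Gamma$ is the graph of $\xi$. By Theorem \ref{th-imp},
\begin{equation}\label{eq-point}
\imp(\Theta(x))=\pimp(\Theta(x))=\{\xi(x)\}\quad\text{for regular }x.
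\end{equation}
An endpoint of a gap is eventually mapped to $\Theta(\theta)$ by doubling. Its
impression is a connected subset of some $f^{-k}(c)$, hence a computable point.

Suppose $J$ is computable. Then we can find levels $m$ at which $\max_Je_m$ is as small
as we please. By Proposition \ref{pr-limit}, the graph $\Gamma$ is computable, and so is
the function $\xi$. A regular phase $x$ is computable from the binary digits of
$\Theta(x)$. Thus (3) implies (1) and (2).

In view of \eqref{eq-point} and Theorem \ref{th-by}, the following proposition completes
the proof.

\begin{prop}\label{pr-deep}
There is a computable regular phase $x$ such that the conformal radius $r$ of $\Delta$
is computable from $\xi(x)$.
\end{prop}

Define $W_m$, $\zeta_m$, $F_m$, $v_m$ and $\Sigma_m(T)$ for $\theta$ itself, by the
formulas of \S\ref{sec-bounded} with the limiting maps $\Psi$ and $X$.

\begin{lem}\label{lem-W}
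The maps $F_m:\ov\DD\to\ov W_m$ and the arcs $v_m(T)$ are uniformly computable. We have
$\xi(T)\subset F_m(\Sigma_m(T))$. As $m\to\infty$, $F_m\to\varphi$ and
$v_m(x)\to e^{2\pi ix}$ uniformly.
\end{lem}

\begin{proof}
The set $H$ contains the critical orbit, and hence $\ov\Delta$. Each point of
$\partial H$ is the second coordinate of a point of $\Gamma'$. So it lies in $J$ by
Lemma \ref{lem-Y}, and then in $\partial\Delta$ by Proposition \ref{pr-limit}. Thus
$H=\ov\Delta$.

For a suitable constant $C_1$,
$$\ov\Delta=\big\{z\in Y:\ \min_{n<q_{m+1}}|z-c_n|\le C_1e_m(z)\text{ for all }m\ge m_0\big\}.$$
For the inclusion $\subset$, apply Proposition \ref{pr-limit} to the point of
$\partial\Delta$ nearest to $z$, which is within $e_m(z)$ of $z$. The opposite inclusion
holds because $e_m\to0$ on $J$. Hence $\ov\Delta$ is upper-computable. Since the points
$c_n$ are dense in $\partial\Delta$, the map $\Psi$ is computable.

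The points $-c_n$, $n\ge1$, accumulate at $0$. By Lemma \ref{lem-carrot} and passage to
the limit, those of small height have lifts in a fixed cone at $X(0)$. This computes
$X(0)$. The limiting branches of \S\ref{sec-limbs} are conjugates of one computable lift
of $f^{-1}$ by known integer translations. So the limiting maps $h_k$ are uniformly
computable. Each extends across $X(0)$ by reflection, and hence sends our lifts to points
accumulating at $X(-k\theta)$. By Theorem \ref{th-bounds}(c), these points lie in a fixed
cone at $X(-k\theta)$, modulo $1$. This computes $X(x_k)$ uniformly in $k$, and hence
$\partial W_m$, $F_m$ and $v_m(T)$.

By Rad\'o's theorem, $F_{m,\nu}\to F_m$ uniformly on $\ov\DD$. So Lemma \ref{lem-stolz}
passes to the limit for the points $c_n$ with $n\theta$ interior to $T$, and by density
for all of $\xi(T)$. Finally, $\Psi$ is continuous up to the boundary, and
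$\Psi(X(n\theta))=c_n$ by the proof of Theorem \ref{th-imp}. Hence $\zeta_m\to\xi$
uniformly, and Rad\'o's theorem gives the last claim.
\end{proof}

\begin{lem}\label{lem-harm}
There is an absolute $\kappa>0$ with the following property. If $g\ge0$ is continuous on
$\ov\DD$ and harmonic in $\DD$, then for some $\omega\in\partial\DD$ we have
$g\ge\kappa g(0)$ on the Stolz region $\{|w-\omega|\le\Lambda(1-|w|)\}$.
\end{lem}

\begin{proof}
Bisect the circle repeatedly, always keeping a half on which the mean of $g$ is at least
$g(0)$. Let $\omega$ be the limit point. For an interior point $w$ of the Stolz region,
one of the chosen arcs has length $\asymp1-|w|$. On this arc the Poisson kernel at $w$
is $\gtrsim(1-|w|)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr-deep}]
Let $u_m$ and $u$ be the Green's functions of $W_m$ and $\Delta$ with pole at $a$. Their
differences extend harmonically across $a$. We have $u\circ f=u$ on $\ov\Delta$, and
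$u_m-u\to0$ uniformly there. We compute increasing levels $m_k$, tiles $T_k$ of level
$m_k$, and integers $N_k$ such that:
\begin{enumerate}
\item[(i)] every phase enters the interior of $T_k$ within $N_k$ rotations;
\item[(ii)] $|u_{m_k}\circ f^j-u_{m_k}|<2^{-k}$ on $\ov\Delta$ for $0\le j\le N_k$;
\item[(iii)] $T_{k+1}$ lies in the interior of $T_k$, and
$\ov W_{m_{k+1}}\subset W_{m_k}$;
\item[(iv)] the function $g_k=u_{m_k}-u_{m_{k+1}}$ satisfies
$g_k>\kappa g_k(a)-2^{1-k}$ on $F_{m_{k+1}}(\Sigma_{m_{k+1}}(T_{k+1}))$.
\end{enumerate}
These conditions are semi-decidable by Lemma \ref{lem-W} and the upper-computability of
$\ov\Delta$. So it suffices to show that any choice can be continued. Condition (ii)
holds for all $j$ as soon as $m_k$ is large. In particular, the construction can start.

Suppose $m_k$, $T_k$ and $N_k$ are given. Apply Lemma \ref{lem-harm} to
$g=(u_{m_k}-u)\circ\varphi$. By (i), at most $N_k$ rotations move $\omega$ to a point
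$e^{2\pi iy}$ with $y$ interior to $T_k$. By (ii), $g\ge\kappa g(0)-2^{-k}$ on the Stolz
region at this point. Now let $m\to\infty$, and let $T\ni y$ be a tile of level $m$. The
sets $\Sigma_m(T)$ accumulate only in that Stolz region, and
$(u_{m_k}-u_m)\circ F_m\to g$ uniformly on $\ov\DD$. Thus $m_{k+1}=m$ and $T_{k+1}=T$
work for all large $m$.

The tiles $T_k$ shrink to a computable phase $x$, which is regular by (iii). Let
$z=\xi(x)$, and let $r_k$ be the conformal radius of $W_{m_k}$ at $a$. Then $r_k$ is a
computable sequence, $r_k\searrow r$, and $g_k(a)=\log(r_k/r_{k+1})$. By Lemma
\ref{lem-W}, the inequality (iv) holds at $z$. Summing over $k\ge n$ gives
$u_{m_n}(z)\ge\kappa\log(r_n/r)-2^{2-n}$, that is,
$$r_n\exp\big(-(u_{m_n}(z)+2^{2-n})/\kappa\big)\le r\le r_n.$$
Both bounds are computable from $z$. Since $z\in\partial\Delta$, we have
$u_{m_n}(z)\to0$, so both bounds converge to $r$.
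\end{proof}

\subsection{Concluding remarks}
Left-computability of $s$ in (A) cannot be weakened. A computable Cantor set in
$C_\theta$ contains a computable angle $\Theta(x)$ with $x$ regular. If $d(x)<\rho$, then
$d(x)$ is left-computable by Lemma \ref{lem-semi}.

For their parameter, the authors of \cite{BRY} prove non-computability for every angle in
$C_\theta$, and even for every compact subset of $J$ containing the impression. Neither
assertion extends to the Cremer case. There $J$ itself is computable, and some of the
impressions equal $\{a\}$ by \cite{GHP}.

Part (B) concerns the angles in $C_\theta$. When (3) holds, we have not treated the
angles which never enter $C_\theta$ under doubling. It would also be interesting to know
whether every computable infinitely renormalizable quadratic polynomial with a non-locally
connected Julia set has a computable angle with a non-computable impression.

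\end{document}
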